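\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\op}{\operatorname}
\newcommand{\fq}{\mathbb F_q}
\newcommand{\kb}{\overline k}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\af}{\mathbb A}
\newcommand{\eps}{\epsilon}
\newcommand{\ga}{\gamma}
\newcommand{\oo}{\mathcal O}
\newcommand{\iso}{\op{iso}}
\newcommand{\vol}{\op{vol}}
\newcommand{\Sp}{\op{Sp}_{2g}}
\newcommand{\GSp}{\op{GSp}_{2g}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{Counting hyperelliptic curves up to isogeny}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the hyperelliptic curves of genus $3$ over a finite field $\fq$ of odd characteristic have $\gg q^{2+1/13-\eps}$ different zeta functions. This improves by a power of $q$ the bound obtained by dividing the number of curves by the size of an isogeny class. The main step shows that, for almost every curve, hyperelliptic Jacobians make up at most a fraction $q^{-1/13+\eps}$ of the isogeny class of its Jacobian. The same method gives $\gg q^{4+1/21-\eps}$ zeta functions of curves of genus $4$ when $q$ is odd and not prime.
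\end{abstract}

\section*{Introduction}
Nart found a closed formula for the number of hyperelliptic curves of genus $g$ over a finite field $k=\fq$ of odd characteristic, up to $k$-isomorphism; its leading term is $2q^{2g-1}$ \cite{nart}. Here we study the number $\iso(g)$ of different zeta functions of these curves. By Tate's theorem, $\iso(g)$ is the number of isogeny classes of $g$-dimensional abelian varieties over $k$ that contain a hyperelliptic Jacobian.

For $g=2$ these classes were determined by Howe, Nart and Ritzenthaler \cite{hnr}. For $g=3$ not even the order of magnitude of $\iso(g)$ is known. The number of isogeny classes of threefolds has order $q^3$ \cite{dh}. Costa, Donepudi, Fernando, Karemaker, Springer and West found a congruence modulo $2$ that excludes a quarter of them, and their data suggest that almost all the others contain a hyperelliptic Jacobian \cite{costa}. Principally polarized abelian varieties with a given Weil polynomial or a given trace can be counted \cite{aagg,my}, but these counts do not detect the hyperelliptic locus. The only lower bound that we know of is the obvious one. There are about $2q^5$ curves, and an isogeny class contains about $q^3$ principally polarized varieties, so that $\iso(3)\gg q^{2-\eps}$. This would be the true size if hyperelliptic Jacobians filled up the classes that they meet.

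We show that they do not (Theorem \ref{sparse}), and we deduce that
$$
\iso(3)\gg q^{\,2+\frac1{13}-\eps}
$$
for all odd $q$ (Theorem \ref{main}). Jacobians of genus $4$ also form a divisor in the moduli space of abelian varieties. For them we raise the obvious exponent $4$ to $4+\frac1{21}$, provided that $q$ is not prime (Theorem \ref{four}). The expected exponents are $3$ and $5$ (cf.\ the heuristics of \cite{st}), and our method does not reach them.

For a typical Jacobian $A$ there are many small primes modulo which the Weil polynomial splits. Each product $m$ of such primes gives a principally polarized variety $A_m$ isogenous to $A$, and we consider the map
$$
(A,m)\longmapsto A_m .
$$
Two pairs with the same image give an isogeny of small degree between two hyperelliptic Jacobians. In section 3 we show that such isogenies are rare. Hence the image of the map is large, and the bound of section 2 for the size of an isogeny class forces it to meet many classes.

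Small split primes are used in a similar way by Ellenberg and Venkatesh to show that a subgroup of a class group has large index \cite{ev}. Isogenies that lead out of the hyperelliptic locus in genus $3$ were exploited by Smith \cite{smith}. The local computation of section 2 follows the orbital integral method of \cite{aagg}, and the use of monodromy to factor Weil polynomials goes back to Chavdarov \cite{chav}.
\bigskip

\noindent{\bf Notations. }Throughout, $k=\fq$ has odd characteristic $p$ and algebraic closure $\kb$. We fix $g\ge3$, and we write $D=g(g+1)/2$ for the dimension of the moduli space $\mathcal A_g$. The letter $\ell$ denotes a prime and $\eps$ an arbitrary positive number. Implied constants depend only on $g$ and $\eps$, and not on $p$. The symbol $o(\ )$ refers to $q\to\infty$. We regard an isogeny class $I$ as the finite set of $k$-isomorphism classes of principally polarized abelian varieties with a given Weil polynomial $P_I$.

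\section{Generalities on the family of hyperelliptic curves}
Put $N=2g+3$ and $d=2g-1$. Let $U\subset\af^N$ be the set of separable binary forms of degree $2g+2$. For $f\in U$ let $J_f$ be the principally polarized Jacobian of the curve $y^2=f(x,1)$. We recall four properties of this family.

\begin{enumerate}
\item[(F1)] The complement of $U$ is an irreducible hypersurface of bounded degree. Its generic point corresponds to an irreducible curve with one node.

\item[(F2)] The differentials $x^idx/y$, $0\le i<g$, form a basis of the sections of the dualizing sheaf, over $U$ and also at that generic point. Let $\eta_f$ be their exterior product. Replacing $f$ by $\mu f$ does not change the curve over $\kb$, and multiplies $\eta_f$ by $\pm\mu^{-\kappa}$, where $\kappa=g/2$.

\item[(F3)] For $f\in U(k)$, the number of $f'\in U(k)$ with $J_{f'}\simeq J_f$ is $\asymp q^{N-d}$.

\item[(F4)] If $n$ is squarefree and prime to $2p$, the geometric monodromy group of $J_f[n]$ over $U$ is $\Sp(\Z/n)$.
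\end{enumerate}

For (F3), note that the $f'$ in question include the orbit of $f$ under $\op{GL}_2(k)$, and the stabilizer has bounded order. By Torelli's theorem they all lie in the orbit under $\op{GL}_2(\kb)$, which has dimension $N-d$ and bounded degree. Property (F4) is proved in \cite{ap} for $n$ prime. The general case follows from Goursat's lemma, because the groups $\Sp(\Z/\ell)$ are quasisimple with different simple quotients.

Let $\Gamma_n\subset\GSp(\Z/n)$ be the set of elements of multiplier $q$. The action of Frobenius on $J_f[n]$ defines an $\Sp(\Z/n)$-conjugacy class in $\Gamma_n$.

\begin{lemma}\label{cheb}
Let $n$ be squarefree and prime to $2p$, and let $\Omega\subseteq\Gamma_n$ be stable under conjugation. The proportion of $f\in U(k)$ whose Frobenius class lies in $\Omega$ is
$$
|\Omega|/|\Gamma_n|+O\big(|\Gamma_n|\,q^{-1/2}\big).
$$
\end{lemma}

\begin{proof}
Consider the $\Sp(\Z/n)$-cover of $U_{\kb}$ given by the $n$-torsion. It is tame along the discriminant, where the reduction is semistable by (F1). It is also tame along the hyperplane at infinity, where the family has good reduction up to a quadratic twist.

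Call a line of $\mathbb P^N$ transversal if it meets the complement of $U$ transversally at smooth points. Over a generic line the cover is geometrically connected, by (F4) and Bertini's theorem. By the specialization theorem for tame covers \cite[XIII]{sga}, the same holds over every transversal line, and there the cover has genus $O(|\Gamma_n|)$. Weil's bound, applied to its twists, gives the stated estimate for the points of any transversal $k$-line. All but a proportion $O(1/q)$ of the $k$-lines of $\af^N$ are transversal, and we conclude by averaging over all $k$-lines.
\end{proof}

The next lemma needs an argument when $q=p$, because the non-ordinary locus has degree larger than $p$.

\begin{lemma}\label{ord}
The Jacobian $J_f$ is ordinary for $\gg q^N$ forms $f\in U(k)$, if $q$ is large.
\end{lemma}

\begin{proof}
Write $f(x,1)=\sum a_jx^j$, $r=(p-1)/2$ and $f(x,1)^r=\sum c_nx^n$. Then $J_f$ is ordinary if and only if the polynomial $H=\det(c_{ip-j})_{1\le i,j\le g}$ does not vanish at $f$ \cite{yui}.

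Give $a_j$ the positive weight $N^2-j^2$. A monomial $a_{j_1}\cdots a_{j_r}$ of $c_n$ satisfies $\sum j_s^2\ge n^2/r$, with equality only if all $j_s$ are equal. For a permutation $\sigma$ we have $\sum_i(ip-\sigma(i))^2\ge\sum_i(ip-i)^2$, with equality only for $\sigma=1$. Hence $H$ has a unique monomial of largest weight, namely $(a_2a_4\cdots a_{2g})^r$, and its coefficient is $1$.

The functions on the set of zeros of $H$ in $k^N$ are therefore spanned by the monomials that have all exponents less than $q$ and are not divisible by this one. So $H$ is nonzero on at least $(q-r)^gq^{N-g}\ge2^{-g}q^N$ points. Only $O(q^{N-1})$ of them lie outside $U$.
\end{proof}

\section{The size of an isogeny class}
The aim of this section is the following uniform bound.

\begin{proposition}\label{size}
If $I$ is ordinary and $P_I$ is irreducible, then $|I|\ll q^{D/2+\eps}$.
\end{proposition}

Let $\pi$ be a root of $P_I$, and put $\bar\pi=q/\pi$ and $\beta=\pi+\bar\pi$. Let $h$ be the minimal polynomial of $\beta$. The CM field $K=\Q(\pi)$ and its real subfield $K^+=\Q(\beta)$ have maximal orders $\oo$, $\oo^+$ and discriminants $d_K$, $d_+$. We put
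$$
R=\Z[\pi,\bar\pi],\qquad \Delta=\op{disc}(h)\,\op N_{K^+/\Q}(\beta^2-4q),\qquad d_-=d_K/d_+ .
$$
The discriminant of $R$ is $\pm\op{disc}(h)\Delta$. The conjugates of $\beta$ lie in $[-2\sqrt q,2\sqrt q]$, so that $|\Delta|\ll q^{D}$.

By a {\it pair} $(L,\xi)$ we mean an $R$-lattice $L\subset K$ and an element $\xi\in K^*$ with $\bar\xi=-\xi$, such that $L$ is self-dual for the alternating form $\op{Tr}(\xi x\bar y)$. The group $K^*$ acts by $a(L,\xi)=(aL,\xi/a\bar a)$. By the theorems of Deligne and Howe \cite{del,howe}, the set $I$ is in bijection with the classes of pairs in which $\xi$ has certain prescribed signs at the infinite places.

We define local pairs in $K_\ell=K\otimes\Q_\ell$ in the same way. The stabilizer $S$ of a local pair is an open subgroup of $\oo_\ell^1=\{a\in\oo_\ell\mid a\bar a=1\}$. Put
$$
\Lambda_\ell=\sum\,[\oo_\ell^1:S],
$$
where the sum runs over the classes of local pairs. In order to bound $\Lambda_\ell$ we use a known estimate for the fibres of the characteristic polynomial.

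\begin{lemma}\label{frs}
Let $c\colon X\to Y$ be either the map $\op M_g\to\af^g$ given by the characteristic polynomial, or the map $\GSp\to\af^g\times\mathbb G_m$ given by the first $g$ coefficients of the characteristic polynomial and the multiplier. For all $\ell$ and $r$, every fibre of $X(\Z/\ell^r)\to Y(\Z/\ell^r)$ has $\ll\ell^{\,r(\dim X-\dim Y)}$ elements.
\end{lemma}

\begin{proof}
Over $\Q$ these maps are flat with reduced fibres, and each geometric fibre is a homogeneous bundle of nilpotent cones \cite{kos,stein}. So the fibres have rational singularities \cite{hes}. For any morphism of smooth $\Z$-schemes of finite type with these properties, the stated bound holds with a single constant for all large $\ell$ \cite[Thm.~A]{cgh}. For each of the remaining primes, the direct image of the canonical measure of $X(\Z_\ell)$ has a continuous density \cite{aa}, which is therefore bounded.
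\end{proof}

\begin{lemma}\label{local}
We have $\Lambda_\ell\ll|d_-/\Delta|_\ell^{1/2}$ for all $\ell$. If $\ell\nmid\Delta$, then $\Lambda_\ell=|d_-/\Delta|_\ell=1$.
\end{lemma}

\begin{proof}
If $\ell\nmid\Delta$, the order $R_\ell$ is maximal and unramified. Every local pair is then equivalent to one with $L=\oo_\ell$ and $\xi$ a unit. Units of $K^+_\ell$ are norms of units, so there is just one class.

Suppose $\ell\ne p$. Let $X$ be the set of elements of multiplier $q$ in $\GSp(\Z_\ell)$, with its invariant measure of mass one. On choosing a symplectic basis of $L$, a local pair gives a matrix $\ga\in X$ of multiplication by $\pi$. The centralizer of $\ga$ in $\Sp(\Q_\ell)$ is $T=\{a\in K_\ell\mid a\bar a=1\}$, and its centralizer in $\Sp(\Z_\ell)$ is $S$.

Normalize the Haar measure of $T$ so that the lattice $\oo_\ell^-=\{x\in\oo_\ell\mid \bar x=-x\}$ of its Lie algebra has volume one. We claim that $\vol(\oo_\ell^1)\ll1$. For $\ell$ odd, the map $x\mapsto(1+x)/(1-x)$ preserves measures and identifies the parts of $\oo_\ell^-$ and $\oo^1_\ell$ that are trivial modulo the radical of $\oo_\ell$. A place of $K^+$ with residue field of order $Q$ contributes $Q$ and $Q\pm1$ to the indices of these two subgroups if it is unramified in $K$, and it contributes $1$ and $2$ otherwise. For $\ell=2$ there are only finitely many possibilities for $K_\ell/K^+_\ell$. This proves the claim.

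Let $W$ be a small open subgroup of $T$. The Weyl discriminant of $\ga$ is $\pm\Delta$ times a power of $q$. By Weyl's integration formula, the set
$$
\{x\ga tx^{-1}\mid x\in\Sp(\Z_\ell),\ t\in W\}
$$
has measure $|\Delta|_\ell\vol(W)/\vol(S)$. These sets are disjoint for inequivalent pairs, because $\pi t$ generates $K_\ell$ and its characteristic polynomial determines $t\in W$.

All these sets have the same set of characteristic polynomials. We identify it with the set $B\subset\Z_\ell^g$ of characteristic polynomials of the elements $\pi t+\bar\pi\bar t$ of $K^+_\ell$, for $t\in W$. In the coordinates given by $g$ pairwise non-conjugate embeddings of $K$, the Jacobian of $W\to B$ at $t=1$ is
$$
\pm\prod_i(\pi_i-\bar\pi_i)\prod_{i<j}(\beta_i-\beta_j)=\pm\Delta^{1/2}.
$$
In the same coordinates, the square of the determinant of a basis of $\oo^-$ is $\pm d_-$ up to a bounded power of $2$, because $2\oo\subseteq\oo^+\oplus\oo^-\subseteq\oo$. Hence $\vol(B)\ll|\Delta d_-|_\ell^{1/2}\vol(W)$. By Lemma \ref{frs}, the preimage of $B$ in $X$ has measure $\ll\vol(B)$. Therefore
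$$
|\Delta|_\ell\sum\frac1{\vol(S)}\ll|\Delta d_-|_\ell^{1/2},
$$
and the bound for $\Lambda_\ell$ follows on multiplying by $\vol(\oo^1_\ell)$.

Suppose now $\ell=p$. As $I$ is ordinary, $\beta$ is a $p$-adic unit. Thus $R_p=\Z_p[\beta]\times\Z_p[\beta]$, and conjugation exchanges the two factors. The classes of local pairs are then the $\op{GL}_g(\Z_p)$-conjugacy classes of matrices $b\in \op M_g(\Z_p)$ with characteristic polynomial $h$, and $\oo_p^1=(\oo_p^+)^*$. We repeat the argument with the sets $\{x(b+t)x^{-1}\}$, where $t$ runs over a small lattice $W\subset K_p^+$ and $\vol(\oo_p^+)=1$. They have measure $\asymp|\op{disc}h|_p\vol(W)/\vol(S)$, and their characteristic polynomials fill a set of measure $|d_+\op{disc}h|_p^{1/2}\vol(W)$. Since $|\op{disc}h|_p=|\Delta|_p$ and $|d_+|_p=|d_-|_p$, we get the same bound.
\end{proof}

\noindent{\bf Proof of Proposition \ref{size}. }
Fix a pair $(L,\xi)$, with local stabilizers $S_\ell$. Let $(L',\xi')$ be another pair with the same signs and the same local classes. By Hasse's norm theorem we may assume $\xi'=\xi$. Then $L'=tL$ for a finite id\`ele $t$ with $t\bar t=1$. So the number of classes of such pairs is at most $h^1\prod_\ell[\oo_\ell^1:S_\ell]$, where $h^1$ is the number of ideals of relative norm one, modulo elements of relative norm one.

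The group of these ideal classes maps to the kernel of the norm $\op{Cl}(K)\to\op{Cl}(K^+)$, and this map has a kernel of order at most $2^g$. Let $\chi$ be the character of $K/K^+$. The formula for the relative class number gives
$$
h^1\ll|d_-|^{1/2}L(1,\chi)\ll|d_-|^{1/2}q^\eps .
$$
We now sum over all choices of local classes and apply Lemma \ref{local}. Its constant occurs once for each prime factor of $\Delta$, which costs $O(q^\eps)$ in all. Thus
$$
|I|\le h^1\prod_\ell\Lambda_\ell\ll q^{2\eps}\,|d_-|^{1/2}\,|\Delta/d_-|^{1/2}\ll q^{D/2+2\eps}.\eqno{\Box}
$$

\section{Isogenies between hyperelliptic Jacobians}
Let $A$ be a principally polarized abelian variety, let $n$ be prime to $p$, and let $G\subset A[n]$ be a maximal isotropic subgroup. Then $A/G$ has a natural principal polarization. We call it an {\it $n$-neighbour} of $A$. Let $V\subset\mathcal A_g\otimes\kb$ be the closure of the set of all $J_f$. It is irreducible of dimension $d<D$.

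\begin{proposition}\label{rare}
Let $n>1$ be squarefree and prime to $2p$. Up to $k$-isomorphism, there are $\ll n^{D+\eps}q^{d-1}$ Jacobians $J_f$, with $f\in U(k)$, that have an $n$-neighbour in $V$.
\end{proposition}

Let $Y\to U_{\kb}$ be the finite \'etale cover that parameterizes the pairs $(f,G)$, with $G\subset J_f[n]$ maximal isotropic. It is irreducible by (F4), and its degree is
$$
\delta=\prod_{\ell\mid n}\prod_{i=1}^g(\ell^i+1)\ll n^{D+\eps}.
$$

\begin{lemma}\label{form}
There is an even integer $w$, depending only on $g$, with the following property. For all $p$ and $n$ as above, some Siegel modular form $F$ of weight $w$ over $\kb$ vanishes on $V$, but not at all the varieties $J_f/G$, $(f,G)\in Y$.
\end{lemma}

\begin{proof}
The minimal compactification of $\mathcal A_g$ over $\Z$ is embedded in a projective space by modular forms \cite[Ch.~V]{fc}. The closure of the image of $U$ over $\Z[1/2]$ is therefore the set of common zeros of some forms of a fixed weight. For all but finitely many $p$, its fibre at $p$ is the closure of the image of $U\otimes\mathbb F_p$. After multiplying the weight by a constant to cover the remaining primes, we get a $w$ such that $V$ is cut out by forms of weight $w$ for every $p$.

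If the lemma were false, all $n$-neighbours of all $J_f$ would lie in $V$. As the correspondence is finite and \'etale, the same would hold for all $n$-neighbours of all points of $V$. Fix a prime $\ell\mid n$. An $\ell$-neighbour of an $\ell$-neighbour is an $n$-neighbour of an $n$-neighbour, because at the other primes the second step can undo the first. So $V$ would contain everything that can be reached from one of its points by an even number of $\ell$-steps.

Hence the $\ell$-power Hecke orbit of any point of $V$ would lie in the union of $V$ and its $\ell$-neighbours, which has dimension $d<D$. But $V$ has an ordinary point, and by Chai's theorem the $\ell$-power Hecke orbit of an ordinary point is dense in $\mathcal A_g\otimes\kb$ \cite{chai}.
\end{proof}

\noindent{\bf Proof of Proposition \ref{rare}. }
The isogeny $J_f\to J_f/G$ is \'etale, so $\eta_f$ defines a nonzero invariant $g$-form on $J_f/G$. With $F$ as in Lemma \ref{form}, put
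$$
\Phi(f)=\prod_G F(J_f/G,\eta_f).
$$
This is the norm of a nonzero regular function on the irreducible variety $Y$. Hence it is a nonzero regular function on $U_{\kb}$. It vanishes whenever $J_f$ has an $n$-neighbour in $V$.

Consider the valuation at the generic point of the discriminant. By (F1), $J_f$ has semiabelian reduction there, and after a finite extension so does $J_f/G$. The isogeny extends to the semiabelian models, and the extension is \'etale because $n$ is invertible. By (F2), $\eta_f$ generates the invariant $g$-forms of both models. Modular forms take integral values on semiabelian schemes, by the Koecher principle \cite[Ch.~V]{fc}. So $\Phi$ has no pole along the discriminant, and it is a polynomial.

By (F2) again, $\Phi$ is homogeneous of degree $\kappa w\delta$. Therefore it has at most $\kappa w\delta\,q^{N-1}$ zeros in $k^N$, and the result follows from (F3).\hfill$\Box$

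\section{Counting isogeny classes}
We may assume that $q$ is large. Put
$$
M=q^{1/(2D+1)},\qquad z=M^{1/16},
$$
and let $\mathcal P$ be the set of primes $\ell\ne p$ with $z/2<\ell\le z$.

\begin{definition}
A prime $\ell\in\mathcal P$ is split for $I$ if $P_I$ has $2g$ distinct roots in $\Z/\ell$. The class $I$ is typical if $P_I$ is irreducible and at least $|\mathcal P|/(2^{g+1}g!)$ primes of $\mathcal P$ are split for $I$.
\end{definition}

\begin{lemma}\label{typ}
The class of $J_f$ is typical for all but $o(q^N)$ forms $f\in U(k)$.
\end{lemma}

\begin{proof}
Counting regular elements in the diagonal torus, we see that a proportion $1/(2^gg!)+O(1/\ell)$ of the elements of $\Gamma_\ell$ have $2g$ distinct eigenvalues in $\Z/\ell$. In the same way, the elements $x\in\mathbb F_{\ell^{2g}}$ with $x^{\ell^g+1}=q$ show that a proportion $1/(2g)+o(1)$ have irreducible characteristic polynomial (cf.\ \cite{chav}).

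For distinct $\ell,\ell'\in\mathcal P$ we have $\Gamma_{\ell\ell'}=\Gamma_\ell\times\Gamma_{\ell'}$ and $|\Gamma_{\ell\ell'}|\le z^{4g^2+2g}\le q^{1/4}$. By Lemma \ref{cheb}, the conditions at $\ell$ and at $\ell'$ are independent up to an error $O(q^{-1/4})$. Hence, as $f$ varies, the number of split primes has mean $(1+o(1))|\mathcal P|/(2^gg!)$ and variance $o(|\mathcal P|^2)$. Similarly, the number of primes modulo which the Weil polynomial is irreducible has mean $\gg|\mathcal P|$ and variance $o(|\mathcal P|^2)$. We conclude by Chebyshev's inequality.
\end{proof}

Let $x_I$ be the number of elements of $I$ of the form $J_f$, with $f\in U(k)$. By (F3) we have $\sum_Ix_I\asymp q^d$. In the sums below we consider only classes with $x_I>0$.

\begin{theorem}\label{sparse}
$$
\sum_{I\ \mathrm{typical}}\frac{x_I^2}{|I|}\ll q^{\,d-\frac1{2D+1}+\eps}.
$$
\end{theorem}

\begin{proof}
Let $I$ be typical and let $\ell$ be split for $I$. A root $\alpha$ of $P_I$ modulo $\ell$ with $\alpha^2=q$ would be multiple, so the roots fall into $g$ pairs $\{\alpha,q/\alpha\}$. Choose one root in each pair, once for the whole class. For $A\in I$, let $A[\ell]^+$ be the sum of the Frobenius eigenspaces of the chosen roots, and $A[\ell]^-$ the sum of the others. Both subgroups are maximal isotropic and defined over $k$. By Hensel's lemma they come from a decomposition of the Tate module, which every $k$-isogeny respects.

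For a product $m$ of distinct split primes, put
$$
A[m]^\pm=\bigoplus_{\ell\mid m}A[\ell]^\pm,\qquad A_m=A/A[m]^+\in I.
$$
The quotient of $A_m$ by $A_m[m]^-$ is $A/A[m]\simeq A$. Hence $A\mapsto A_m$ is a permutation of $I$.

Suppose that $A_m\simeq A'_{m'}$, and let $e=\gcd(m,m')$. Then $A'$ is the quotient of $A_m$ by $A_m[m']^-$, that is, the quotient of $A$ by
$$
A[e]\oplus A[m/e]^+\oplus A[m'/e]^-.
$$
Since $A/A[e]\simeq A$, this shows that $A'$ is an $n$-neighbour of $A$, for the squarefree integer $n=mm'/e^2$.

Products of $16$ distinct split primes are at most $M$. So there is an integer $r$, with $M/(\log q)^{16}\ll r\le M$, such that we can choose a set $\mathcal M_I$ of exactly $r$ such products for every typical $I$. Let $E_I$ be the number of quadruples $(A,m,A',m')$ with $A_m\simeq A'_{m'}$, where $m,m'\in\mathcal M_I$ and $A,A'$ are among the $x_I$ Jacobians in $I$. The map $(A,m)\mapsto A_m$ sends $rx_I$ pairs into $I$. By the Cauchy--Schwarz inequality,
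\begin{equation}\label{cs}
r^2x_I^2\le|I|\,E_I .
\end{equation}

In each quadruple, $A'$ is determined by $A$, $m$ and $m'$. Over all classes, there are $\ll rq^d$ quadruples with $m=m'$. For each of the at most $M^2$ pairs of integers $m\ne m'$, the Jacobian $A$ has an $n$-neighbour in $V$, where $1<n\le M^2$ depends only on the pair. Thus Proposition \ref{rare} gives
$$
\sum_IE_I\ll Mq^d+M^{2}\,M^{2D+2\eps}\,q^{d-1}\ll Mq^{d+\eps},
$$
because $M^{2D+1}=q$. We divide by $r^2$ and apply (\ref{cs}).
\end{proof}

By Markov's inequality, Lemma \ref{typ} and (F3) we get:

\begin{corollary}
For all but a proportion $o(1)$ of the hyperelliptic curves of genus $g$ over $k$, the hyperelliptic Jacobians make up at most a fraction $q^{-1/(2D+1)+\eps}$ of the isogeny class of the Jacobian of the curve.
\end{corollary}

\begin{theorem}\label{main}
For $g\ge3$ and all odd $q$,
$$
\iso(g)\gg q^{\,2g-1-\frac{g(g+1)}4+\frac1{g^2+g+1}-\eps}.
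$$
In particular, $\iso(3)\gg q^{\,2+\frac1{13}-\eps}$.
\end{theorem}

\begin{proof}
Let $\mathcal I$ be the set of typical ordinary classes with $x_I>0$. By Lemmas \ref{ord} and \ref{typ} and by (F3), we have $\sum_{I\in\mathcal I}x_I\gg q^d$. The Cauchy--Schwarz inequality, Theorem \ref{sparse} and Proposition \ref{size} give
$$
q^{2d}\ll\Big(\sum_{I\in\mathcal I}\frac{x_I^2}{|I|}\Big)\Big(\sum_{I\in\mathcal I}|I|\Big)\ll q^{\,d-\frac1{2D+1}+\eps}\cdot|\mathcal I|\,q^{\frac D2+\eps}.
$$
Hence $|\mathcal I|\gg q^{\,d-\frac D2+\frac1{2D+1}-2\eps}$.
\end{proof}

The exponent in Theorem \ref{main} is positive only for $g\le6$.

\section{Curves of genus four}
In this section we drop the condition of being hyperelliptic.

\begin{theorem}\label{four}
If $q$ is odd and not prime, the curves of genus $4$ over $\fq$ have $\gg q^{\,4+\frac1{21}-\eps}$ different zeta functions.
\end{theorem}

\begin{proof}
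Let $U\subset\af^{16}$ be the set of forms $f$ of bidegree $(3,3)$ that define a smooth curve in $\mathbb P^1\times\mathbb P^1$, and let $J_f$ be its Jacobian. Now $g=4$, $N=16$, $d=9$ and $D=10$. We check the properties of the family that were used above.

Property (F1) is classical, and the family has good reduction along the hyperplane at infinity. Property (F2) holds for the differentials $x^iy^jdx/f_y$, $0\le i,j\le1$, with $\kappa=4$.

The two rulings cut out the two trigonal pencils of the curve. So two forms define isomorphic curves over $\kb$ if and only if they are equivalent under $\op{GL}_2\times\op{GL}_2$, up to exchange of the factors. This group acts through a quotient of dimension $7$, with stabilizers of bounded order, and (F3) follows as before.

For the same reason, $U$ is fibred, with smooth connected fibres, over a double cover of an open substack of the moduli stack of curves of genus $4$. The monodromy group of that stack is $\op{Sp}_8(\Z/n)$ \cite[\S5]{dm}, which has no subgroup of index two. This gives (F4).

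Finally, the determinant of the Hasse--Witt matrix is a polynomial of degree $4(p-1)$ in the coefficients of $f$. It is nonzero, because the generic curve of genus $4$ is ordinary \cite{kob}. As $p\le\sqrt q$, it vanishes on a proportion at most $4/\sqrt q$ of $k^{16}$. This replaces Lemma \ref{ord}.

The proofs of Lemma \ref{cheb} and of sections 3 and 4 now apply without change. They produce $\gg q^{\,9-5+\frac1{21}-\eps}$ isogeny classes that contain some $J_f$.
\end{proof}

\end{document}
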